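# Nearly optimal bounds in the linear and bilinear Bogolyubov theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subset\mathbb F_p^n\times\mathbb F_p^n$ have density $\delta$. We show that $O(1/\varepsilon)$ horizontal and vertical difference operations produce a bilinear variety of codimension $O_\varepsilon(\log^{1+\varepsilon}(2/\delta))$. The best previous exponent was $8$, and no exponent below $1$ is possible. We also lower the exponent in the linear Bogolyubov theorem with boundedly many summands from $2$ to $1+\varepsilon$.

## 1. Introduction

Fix a prime $p$. All vector spaces are finite-dimensional over $\mathbb F_p$, and implied constants depend only on $p$. For a density $\delta>0$, put $L=\log_2(4/\delta)$.

For $P\subset G\times H$, define
$$\mathsf hP=\{(x-x',y):(x,y),(x',y)\in P\},\qquad \mathsf vP=\{(x,y-y'):(x,y),(x,y')\in P\}.$$
The operations of Bienvenu and Lê [BL] are $\phi_H=\mathsf{hh}$ and $\phi_V=\mathsf{vv}$. A *bilinear variety* is the common zero set of $r$ bilinear forms on a product of subspaces $G'\times H'$. Its *codimension* is $r+\operatorname{codim}G'+\operatorname{codim}H'$.

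The bilinear Bogolyubov theorem finds such a variety after boundedly many operations on a set of density $\delta$. The known bounds are as follows.

| Authors | Codimension | Number of operations $\mathsf h,\mathsf v$ |
|---|---|---|
| Bienvenu–Lê [BL] | $\exp\exp\exp(L^{O(1)})$ | 6 |
| Gowers–Milićević [GM] | $\exp\exp(L^{O(1)})$ | 6 |
| Hosseini–Lovett [HL] | $O(L^{80})$, refined to $L^{64+o(1)}$ | 9 |
| Polcyn–Reiher–Schoen [PRS, Thm 5.3], $p=2$ | $O(L^8)$ | 15 |

**Theorem 1.** *For $0<\varepsilon\le1$ there is $N=O(1/\varepsilon)$ with the following property. If $P\subset G\times H$ has density $\delta$, then $(\phi_H\phi_V)^N(P)$ contains a bilinear variety of codimension at most $(2/\varepsilon)^{O(1)}L^{1+\varepsilon}$.*

Products of subspaces show that no exponent below $1$ is possible.

A *transverse* set is one whose rows and columns are all subspaces. Such sets are fixed by both operations. Taking $\varepsilon=1/\log_2L$ shows that they contain varieties of codimension $L(2\log_2L)^{O(1)}$. This improves Milićević's bound $O(L^3)$ [M].

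Theorem 1 requires a new bound in the linear case too. For a set $A$ of density $\delta$, Sanders [S] found a subspace of codimension $O(L^4)$ in $2A-2A$. Fei [F] and Hosseini, Kelley and Lovett [HKL] improved this to $O(L^3)$. With a larger bounded number of summands, the best bound was $O(L^2)$ [HKL, PRS].

**Theorem 2.** *For $0<\varepsilon\le1$ there is a power of two $m=(2/\varepsilon)^{O(1)}$ with the following property. If $A\subset G$ has density $\delta$, then $mA-mA$ contains a subspace of codimension $O(L^{1+\varepsilon})$.*

We do not reach $\varepsilon=0$, which in Theorem 2 is the polynomial Bogolyubov conjecture. Like [HL] and [PRS], we use a longer word than the original $\phi_H\phi_V\phi_H$.

The only deep input is the entropic polynomial Freiman–Ruzsa theorem. Section 3 proves Theorem 2. That theorem reduces Theorem 1 to a problem about families of subspaces, which Sections 4–7 solve with almost no further loss.

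## 2. Random subspaces

Write $\dim(A\mid B)=\dim(A+B)-\dim B$. This is non-increasing in $B$. The *overlap* of $U_1,\dots,U_k\le F$ is the dimension of the kernel of the sum map $\bigoplus U_i\to F$.

For $T\in\operatorname{Hom}(E,F)$, let $\operatorname{col}T\le F$ and $\operatorname{row}T\le E^*$ be its column and row spaces. Then
$$\dim\Big(\sum\operatorname{col}T_i\ \Big|\ \operatorname{col}\sum T_i\Big)\le\operatorname{overlap}(\operatorname{row}T_1,\dots,\operatorname{row}T_k),\tag{2.1}$$
because the right side is the dimension of the cokernel of $(T_i)_i:E\to\bigoplus\operatorname{col}T_i$.

A random subspace $U$ is *$\eta$-spread* if $\mathbb E\dim(U\cap B)\le\eta\dim B$ for every fixed subspace $B$. If $k$ independent $\eta$-spread subspaces each have expected dimension at most $u$, then their expected overlap is at most $\eta k^2u$.

The next two lemmas use a minimisation of Harder–Narasimhan type.

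**Lemma 3.** *Let $U\le F$ be a random subspace and $\eta>0$. There is $Z\le F$ with $\dim Z\le\eta^{-1}\mathbb E\dim U$ such that the image of $U$ in $F/Z$ is $\eta$-spread.*

*Proof.* Choose $Z$ minimising $\mathbb E\dim(U\mid Z)+\eta\dim Z$. Compare it with $0$ and with the subspaces containing $Z$. ∎

A *compression* replaces maps $E\to F$ by the induced maps $E_0\to F/Z$, for fixed $E_0\le E$ and $Z\le F$. Its *cost* is $\operatorname{codim}E_0+\dim Z$.

**Lemma 4.** *Let $T_1,\dots,T_k$ be independent random maps $E\to F$ with $\mathbb E\operatorname{rk}T_i\le t$. After a compression of cost at most $4k^2t$, we have $\sum\mathbb E\operatorname{rk}T_i\le2\,\mathbb E\operatorname{rk}\sum T_i$.*

*Proof.* Put $\eta=1/(4k)$ and choose a compression minimising $\sum\mathbb E\operatorname{rk}T_i+\eta\cdot\text{cost}$. Its cost is at most $kt/\eta$, and all the compressed row and column spaces are $\eta$-spread. By (2.1),
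$$\operatorname{rk}(S+T)\ge\operatorname{rk}S+\operatorname{rk}T-\dim(\operatorname{col}S\cap\operatorname{col}T)-\dim(\operatorname{row}S\cap\operatorname{row}T).$$
The partial sums therefore satisfy $\mathbb E\operatorname{rk}S_j\ge(1-2\eta)\mathbb E\operatorname{rk}S_{j-1}+\mathbb E\operatorname{rk}T_j$. Finally, $(1-2\eta)^k\ge1/2$. ∎

## 3. The linear theorem

From now on, $\log$, entropy $\mathbf H$ and mutual information $\mathbf I$ are in base $p$. We write $X/V$ for the coset of $X$ modulo $V$.

We use the following theorem of Gowers, Green, Manners and Tao ([GGMT1] for $p=2$, and [GGMT2, Thm 1.3] in general).

**Entropic PFR.** *Let $X,X'$ be i.i.d. $G$-valued random variables, and put $s=\mathbf H(X-X')-\mathbf H(X)$. There is $N\le G$ with $\mathbf H(X/N)=O(s)$ and $|\dim N-\mathbf H(X)|=O(s)$.*

Their statement bounds the Ruzsa distance $\mathbf H(X/N)+\frac12(\dim N-\mathbf H(X))$ by $O(s)$. Each of the two quantities above is at most twice this distance.

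Our argument adapts their fibring and endgame scheme. Cohen and Zakharov [CZ] previously applied that scheme outside the small-doubling regime, to sets of moderate doubling.

### 3.1 Deficiency

A *source* is a $G$-valued random variable $X$ together with a finite-valued random variable $\sigma$, called its side information. Its *deficiency* along $V\le G$ is
$$D_V(X\mid\sigma)=\dim V-\mathbf H(X\mid X/V,\sigma).$$
We omit $\sigma$ when it is understood, and write $D(X)$ when $V$ is the whole space. If $V$ is a function of $\sigma$, we replace $\dim V$ by its expectation. We use two facts.

**(F1)** For $V'\le V$, the difference
$$D_V-D_{V'}=\dim(V/V')-\mathbf H(X/V'\mid X/V,\sigma)$$
lies in $[0,\dim(V/V')]$ and cannot decrease when $\sigma$ is refined. Consequently it cannot increase when we add to $X$ a variable that is independent of $X$ given $\sigma$.

**(F2)** $D_{V+V'}+D_{V\cap V'}\le D_V+D_{V'}$. This is submodularity of entropy, since $D_V=\dim V-\mathbf H(X\mid\sigma)+\mathbf H(X/V\mid\sigma)$.

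Take independent copies $(X_i,\sigma_i)_{i\in\mathbb F_p}$ and write $\boldsymbol\sigma=(\sigma_i)_i$. Define two new sources:

- $\nabla X=(X_i-X_0)_{i\ne0}\in G^{p-1}$, with side information $\boldsymbol\sigma$;
- $X^\circ=X_0$, with side information $(\nabla X,\boldsymbol\sigma)$.

Put $\Phi_V(X)=D_{V^{p-1}}(\nabla X)$. Then
$$D(X^\circ)+D(\nabla X)=pD(X),\tag{3.1}$$
$$D(\nabla X)-\Phi_V(X)\le(p-1)\big(D(X)-D_V(X)\big),\tag{3.2}$$
$$D_V(X_1-X_0\mid\boldsymbol\sigma)\le\Phi_V(X)\le(p-1)D_V\big(X_1-X_0\mid\boldsymbol\sigma,(X_j-X_0)_{j\ne1}\big).\tag{3.3}$$
Identity (3.1) is the chain rule. Inequality (3.2) follows from (F1) by conditioning on $X_0$. The last deficiency in (3.3) equals that of $\nabla X$ along the copy of $V$ in the first coordinate, so (3.3) follows from (F1), (F2) and symmetry.

**Proposition 5.** *There are $C,\gamma>0$ such that the following holds. For every source $X$ and every $K\ge1$, some subspace $V$ of codimension at most $KD(X)$ satisfies $\Phi_V(X)\le CK^{-\gamma}D(X)$.*

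*Proof.* Let $\rho(K)$ be the least number such that every source, in every space, admits $V$ with $\operatorname{codim}V\le KD(X)$ and $\Phi_V(X)\le\rho(K)D(X)$. The function $\rho$ is non-increasing and at most $p$. It suffices to find constants $C_1>1$ and $c_1>0$ with
$$\rho(C_1K)\le(1-c_1)\rho(K)+K^{-1/3}.\tag{3.4}$$

Fix $X$, and put $\Delta=D(X)$, $\rho=\rho(K)$, $Y=X^\circ$ and $W=\nabla X$. Take an array of independent copies $(X_{ij},\sigma_{ij})_{i,j\in\mathbb F_p}$, and set
$$f=(X_{i0}-X_{00})_{i\ne0},\qquad g=(X_{0j}-X_{00})_{j\ne0},$$
$$\omega=(X_{ij}-X_{i0}-X_{0j}+X_{00},\ \sigma_{ij})_{i,j}.$$
Row $i$ gives a copy $Y_i=X_{i0}$ of $Y$, with side information $\tau_i=(X_{ij}-X_{i0},\sigma_{ij})_j$. The tuple $(\tau_i)_i$ carries the same information as $(\omega,g)$. Thus $\nabla Y$ is $f$ with side information $(\omega,g)$. Similarly the columns give independent copies of $W$, and $W^\circ$ is $f$ with side information $\omega$.

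**Step 1: fibring.** Choose $V$ of codimension at most $pK\Delta$ with $\Phi_V(Y)\le\rho D(Y)$. A bar will denote coordinatewise reduction modulo $V$. With $I=\mathbf I(f;g\mid\omega,\bar f)$, we have
$$D_{V^{p-1}}(f\mid\omega)+I=\Phi_V(Y)\le\rho D(Y).$$

Form a source $W^*$ in $V^{p-1}$ by subtracting from $W$ a fixed representative of $\bar W$, and adding $\bar W$ to the side information. Then $a:=D(W^*)\le D(W)$, and $D((W^*)^\circ)=D_{V^{p-1}}(f\mid\omega)$.

Choose $T\le V^{p-1}$ of codimension at most $Ka$ with $\Phi_T(W^*)\le\rho a$. Note that $D_T(W^*)=D_T(W)\le a$. Applying (3.1) and (3.2) to $W^*$ gives
$$D_{V^{p-1}}(f\mid\omega)\ge pa-\rho a-(p-1)(a-D_T(W))\ge pD_T(W)-\rho D(W).$$
Hence $pD_T(W)+I\le\rho(D(Y)+D(W))=p\rho\Delta$. The space $T$ contains $V_1^{p-1}$ for some $V_1\le G$ of codimension $O(K\Delta)$. Therefore
$$\Phi_{V_1}(X)\le\rho\Delta-I/p.\tag{3.5}$$

**Step 2: a random subspace with deficiency $O(I)$.** Put $b=f_1$, $c=g_1$, $f'=(f_i-ib)_i$ and $g'=(g_j-jc)_j$. Let
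$$\theta=(\omega,f',g',\bar b,\bar c).$$
Then $\theta$ amounts to $(\omega,\bar f)$ together with a function of $f$ and a function of $g$. So $\mathbf I(b;c\mid\theta)\le I$.

Equivalently, $\theta$ records all the $\sigma_{ij}$, together with the array modulo
$$\{(u+iv+jw)_{i,j}:u\in G,\ v,w\in V\}.$$
This description is invariant under the action of $GL_2(\mathbb F_p)$ on indices. Also $X_{11}-X_{00}-b-c$ is a function of $\omega$. It follows that
$$\mathbf H(b\mid\theta)=\mathbf H(c\mid\theta)=\mathbf H(b+c\mid\theta)=:h.$$
The array is determined by $\theta,X_{00},b,c$. Given the $\sigma_{ij}$, the variable $\theta$ takes at most $|G|^{p^2-1}/|V|^2$ values. Comparing entropies gives
$$\dim V-h\le p^2\Delta/2.\tag{3.6}$$

We next use the entropic Balog–Szemerédi–Gowers argument. Let $c'$ be an independent copy of $c$ given $(\theta,b)$. Both $(c,c')$ and $(b+c,b+c')$ determine $c-c'$, so submodularity gives
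$$\mathbf H(c-c'\mid\theta)+\mathbf H(b,c,c'\mid\theta)\le4h.$$
The second term is at least $3h-2I$. Thus $\mathbf H(c-c'\mid\theta,b)-\mathbf H(c\mid\theta,b)\le3I$.

Apply entropic PFR for each value of $(\theta,b)$, noting that $c$ then lies in a known coset of $V$. We obtain a subspace $N\le V$ with
$$\mathbf H(c/N\mid\theta,b)=O(I),\qquad\mathbb E\dim N=h+O(I).$$
Here $N$ is a function of $(\theta,b)$, or equivalently of $(\omega,f,g',\bar c)$.

Put $\zeta=(\omega,g,\bar f)$. Given $\zeta$, sample a copy $\tilde f$ of $f$ independently of everything else. Define $\tilde N$ like $N$, with $\tilde f$ in place of $f$. Then $\tilde N$ is a function of $\xi:=(\theta,\tilde f)$, and also of $(\zeta,\tilde f)$. We have
$$\mathbf H(c/\tilde N\mid\xi)=O(I),\qquad\mathbf H(c\mid b,\xi)\ge h-2I,\qquad\mathbf H(b\mid c,\xi)\ge h-I.$$
The first estimate holds because $(\zeta,\tilde f)$ and $(\zeta,f)$ have the same law. The second holds because
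$$\mathbf I(c;\tilde f\mid\theta,b)\le\mathbf I(f,g;\tilde f\mid\omega,\bar f)=I.$$
The third holds because $(\theta,c)$ is equivalent to $(\zeta,f')$, given which $\tilde f$ and $b$ are independent.

Now
$$\mathbf H\big(b+c\mid(b+c)/\tilde N,\xi\big)\ge\mathbf H(c\mid c/\tilde N,b,\xi)\ge h-O(I).$$
So $(b+c)/\tilde N$ has entropy $O(I)$ given $\xi$, and hence so does $b/\tilde N$. By (F1),
$$\begin{aligned}D_{\tilde N}(b\mid\zeta,\tilde f)&\le D_{\tilde N}(b\mid c,\xi)\\&=\mathbb E\dim\tilde N-\mathbf H(b\mid c,\xi)+\mathbf H(b/\tilde N\mid c,\xi)=O(I).\end{aligned}\tag{3.7}$$

**Step 3: replacing $\tilde N$ by a fixed subspace.** Put $\eta=K^{-1/3}$ and $\kappa_i=(\tau_i,\bar Y_i)$. For each value of $\kappa_i$, choose $N_i\le V$ minimising
$$D_{N_i}(Y_i)+\eta\dim(V/N_i),$$
where $Y_i$ has its conditional law. Use the same rule for each $i$. Then $N_0,N_1$ are i.i.d., and comparison with $V$ gives $\mathbb E\dim(V/N_i)\le p\Delta/\eta$. For each value of $\kappa_i$ and every $B\le V$, (F2) and minimality give
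$$D_{B+N_i}(Y_i)-D_B(Y_i)\le D_{N_i}(Y_i)-D_{B\cap N_i}(Y_i)\le\eta\dim(V/B).\tag{3.8}$$

Apply Lemma 3 with parameter $\eta^2$ to $N_0^\perp\le V^*$. Let $Z$ be the resulting subspace and put $V_2=Z^\perp\le V$. Then $\dim(V/V_2)\le pK\Delta$, and
$$\mathbb E\dim(V_2\mid N_0+N_1)=\mathbb E\dim(N_0^\perp\cap N_1^\perp\mid Z)\le p\eta\Delta.\tag{3.9}$$

Let $\kappa=(\tilde f,(\kappa_i)_i)$, which determines $(\zeta,\tilde f)$. Given $\kappa$, the $Y_i$ are independent, and $Y_i$ has its law given $\kappa_i$. Since $b=Y_1-Y_0$, (F1) transfers the bound (3.8) to $b$. Use it with $(B,i)=(\tilde N,0)$ and $(\tilde N+N_0,1)$, and then use (3.9) and (3.6). This gives
$$D_{V_2+\tilde N}(b\mid\kappa)-D_{\tilde N}(b\mid\kappa)\le2\eta\,\mathbb E\dim(V/\tilde N)+p\eta\Delta=O(I+\eta\Delta).$$
By (F1), the same bound holds given only $(\zeta,\tilde f)$. Adding (3.7) and using (F1) again gives $D_{V_2}(b\mid\omega,g)=O(I+\eta\Delta)$.

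Finally apply (3.3) to the $p$ copies $X_{10}$ and $X_{0j}$ with $j\ne1$. The conditioning there is determined by $(\omega,g)$, so
$$\Phi_{V_2}(X)\le C_2(I+K^{-1/3}\Delta).\tag{3.10}$$
The subspace $V_1\cap V_2$ has codimension $O(K\Delta)$ and satisfies both (3.5) and (3.10). Eliminating $I$ gives (3.4). ∎

### 3.2 Proof of Theorem 2

Apply Proposition 5 and (3.3) to the uniform distribution on a set. This shows the following for every $J\ge1$: if $A$ has density at least $p^{-d}$, then $A-A$ has density at least $p^{-CJ^{-\gamma}d}$ in some coset of codimension at most $Jd$.

Let $K=K_0L^\varepsilon$, with $K_0$ a large constant. Put
$$u_i=K^{(1+\gamma/4)^i},\qquad d_i=KL/u_i.$$
Start from $A_0=A$, which has density at least $p^{-d_0}$. Suppose $A_i$ has density at least $p^{-d_i}$ in a subspace $G_i$, and use the statement above with $J=u_i^{1/2}$. Since $CJ^{-\gamma}d_i\le d_{i+1}$, we obtain a subspace $G_{i+1}\le G_i$ of relative codimension at most $KLu_i^{-1/2}$. We also obtain a set $A_{i+1}\subset G_{i+1}$ of density at least $p^{-d_{i+1}}$, contained in a translate of $A_i-A_i$.

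The total codimension is $O(KL)$. For some $i=O(\log_2(2/\varepsilon))$, depending only on $\varepsilon$, we have $u_i\ge K^{2+1/\varepsilon}\ge K^2L$. Then $d_i\le1/K_0$, so $A_i$ has density greater than $1/2$. Thus $G_i=A_i-A_i\subset2^iA-2^iA$. ∎

## 4. Approximate homomorphisms in the rank metric

For $\phi:H\to\operatorname{Hom}(E,F)$, write $\partial\phi(x,y)=\phi(x)+\phi(y)-\phi(x+y)$. Its *defect* is $\mathbb E_{x,y}\operatorname{rk}\partial\phi(x,y)$.

**Proposition 6.** *If $\phi$ has defect $r$, there is a linear map $\lambda:H\to\operatorname{Hom}(E,F)$ with $\mathbb E_x\operatorname{rk}(\phi(x)-\lambda(x))=O(r)$.*

Statements of this kind go back to Kazhdan and Ziegler [KZ]. Green and Peluse [GP, Prop. 1.2] obtain a linear rank bound on a set of density $p^{-O(r)}$. They also report related work of Albinhassan, Kelbel, Mercuri and Michalewski. We need the average over all $x$, so we give a proof.

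*Proof.* It suffices to find a map of defect at most $r/2$ within expected rank distance $O(r)$ of $\phi$. Iteration then ends at defect zero, because defects are multiples of $|H|^{-2}$.

Let $k=m^2$, where $m$ is a large constant. Below, constants in $O(\cdot)$ do not depend on $k$. We may perform a bounded number of compressions of cost $O_k(r)$. Indeed, compression does not increase ranks. A compressed map can be lifted using a fixed projection and section, which preserves its defect and adds at most the cost to its distance from $\phi$.

For $\mathbf x\in H^k$, put
$$M(\mathbf x)=\sum_j\phi(x_j)-\phi\Big(\sum_jx_j\Big).$$
Telescoping gives $\mathbb E\operatorname{rk}M\le kr$. Take a uniformly random $k\times k$ array in $H$, with rows $\mathbf x_i$ and columns $\mathbf x^j$. Then
$$\mathbb E\operatorname{rk}\Big(\sum_iM(\mathbf x_i)-\sum_jM(\mathbf x^j)\Big)\le2kr,\tag{4.1}$$
because this difference equals $M(\text{column sums})-M(\text{row sums})$.

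**Step 1: block form.** By Lemma 3, compress so that $\operatorname{col}M$ and $\operatorname{row}M$ are $k^{-2}$-spread. We can arrange these one after the other, since a subspace of a spread random subspace is spread. Put $\Gamma=\sum_j\operatorname{col}M(\mathbf x^j)$. By (2.1) and (4.1),
$$\mathbb E\dim\Big(\sum_i\operatorname{col}M(\mathbf x_i)\ \Big|\ \Gamma\Big)\le3kr.$$
The chain rule for dimensions and symmetry give
$$\mathbb E\dim\Big(\operatorname{col}M(\mathbf x_1)\ \Big|\ \Gamma+\sum_{i\ge2}\operatorname{col}M(\mathbf x_i)\Big)\le3r.$$
Define
$$F_x=\sum_{i\ge2}\operatorname{col}M(\mathbf x_i)+\sum_j\operatorname{col}M(x,x_{2j},\dots,x_{kj}).$$
By Markov's inequality, we can fix rows $2,\dots,k$ so that
$$\mathbb E\dim F_x=O(k^2r),\qquad\mathbb E\dim\Big(\operatorname{col}M(\mathbf x)\ \Big|\ \sum_jF_{x_j}\Big)=O(r).$$
Transposing gives subspaces $E_x\le E^*$ with the same properties for row spaces. Compress again so that the images of $F_x$ and $E_x$ are $k^{-6}$-spread, and keep the same names for these images.

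Let $\alpha_x:F_x\to F$ and $\beta_x:E\to E_x^*$ be the natural maps. Projecting the columns and rows of $M(\mathbf x)$ onto $\sum F_{x_j}$ and $\sum E_{x_j}$ changes it by expected rank $O(r)$. The result can be written as
$$\sum_{i,j}\alpha_{x_i}S_{ij}(\mathbf x)\beta_{x_j}$$
for a $k\times k$ block matrix $S(\mathbf x)$.

Take a fresh array. Its $k^2$ spaces $F_{x_{ij}}$ have expected overlap $O(r)$, as do the spaces $E_{x_{ij}}$. Removing the outer factors $\alpha,\beta$ therefore raises expected ranks by only $O(r)$. Hence $\mathbb E\operatorname{rk}S=O(kr)$, and (4.1) gives
$$\mathbb E\operatorname{rk}\Big(\bigoplus_iS(\mathbf x_i)-\bigoplus_jS(\mathbf x^j)\Big)=O(kr).\tag{4.2}$$
Here the block rows and block columns of both matrices are indexed by the cells of the array.

**Step 2: $S$ is nearly block diagonal.** For $B\subset[k]$, restrict (4.2) to block rows $[k]\times B$ and block columns $[k]\times B^c$. The restriction is $\bigoplus_iS(\mathbf x_i)[B,B^c]$. Thus
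$$\mathbb E\operatorname{rk}S[B,B^c]=O(r)\quad\text{for every }B.\tag{4.3}$$

Order $[k]$ randomly, and let $B_l$ consist of the first $l$ indices. Cut the ordering into $m$ intervals of length $m$. By (4.3), $S$ is within expected rank $O(mr)$ of the direct sum of the corresponding $m$ principal submatrices. By symmetry,
$$\mathbb E\operatorname{rk}S[B_m,B_m]=O(mr).\tag{4.4}$$

For $l<m$, put
$$a_l=\mathbb E\big(\operatorname{rk}S[B_{l+1},B_{l+1}^c]-\operatorname{rk}S[B_l,B_{l+1}^c]\big).$$
Deleting a random one of $k-l$ block columns removes, on average, at most a fraction $1/(k-l)$ of the rank. So (4.3) and telescoping give $\sum_{l<m}a_l=O(r)$. Choose $l<m$ with $a_l=O(r/m)$, and put $B=B_l$.

For each $i\notin B$, choose a matrix $Q_i$ minimising the rank of
$$S[\{i\},B^c\setminus\{i\}]-Q_iS[B,B^c\setminus\{i\}].$$
The sum of these ranks has expectation $(k-l)a_l=O(mr)$. Stacking the $Q_i$ into a matrix $Q$, we see that $S[B^c,B^c]-QS[B,B^c]$ is within expected rank $O(mr)$ of a block diagonal matrix. By (4.3) and (4.4), $S(\mathbf x)$ itself is within expected rank $O(mr)$ of a block diagonal matrix $\bigoplus_jT_j(\mathbf x)$.

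**Step 3: correcting $\phi$.** Substituting into (4.2) gives
$$\sum_{i,j}\mathbb E\operatorname{rk}\big(T_j(\mathbf x_i)-T_i(\mathbf x^j)\big)=O(kmr).$$
Choose an index $i$ and fix the other rows of the array so that the sum over $j$ is $O(mr)$. Now $\alpha_{x_{ij}}T_i(\mathbf x^j)\beta_{x_{ij}}$ is a function $\psi_j(x_{ij})$ of one variable. These functions satisfy
$$\mathbb E\operatorname{rk}\psi_j=O(k^2r),\qquad\mathbb E\operatorname{rk}\Big(M(\mathbf x)-\sum_j\psi_j(x_j)\Big)=O(mr).$$
Using this at $\mathbf x$, $\mathbf y$ and $\mathbf x+\mathbf y$ gives
$$\mathbb E\operatorname{rk}\sum_j\partial(\phi-\psi_j)(x_j,y_j)=O(mr).$$
The $k=m^2$ summands are independent. By Lemma 4, after one more compression some $\phi-\psi_j$ has defect $O(r/m)$. This is at most $r/2$ for large $m$. ∎

## 5. Counting maps of low rank

The rank of an affine map means the rank of its linear part. Call a linear space $\mathcal L$ of affine maps $H\to F$ *$R$-stable* if every subspace $\mathcal L_0\le\mathcal L$ contains a map of rank at least $R\dim\mathcal L_0$.

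**Lemma 7.** *Let $\mathcal L$ be $R$-stable, with $R\ge36$. For $0\le\beta\le1/2$,*
$$\Psi(\beta):=\log\sum_{e\in\mathcal L}p^{-\beta\operatorname{rk}e}\le\exp(-\beta\sqrt R/5)\dim\mathcal L.$$

*Proof.* A stable space has no nonzero constant maps, so we may pass to linear parts. Let $X_1,X_2\in\mathcal L$ be independent, with probabilities proportional to $p^{-\beta\operatorname{rk}e}$. Put $s=\mathbb E\operatorname{rk}X_1=-\Psi'(\beta)$ and $\Sigma=X_1+X_2$. Then $\mathbf H(X_1)=\Psi(\beta)+\beta s$. Jensen's inequality gives $\mathbf H(\Sigma)\le\Psi(\beta)+2\beta s$. Hence
$$\mathbf H(X_1\mid\Sigma)\ge\Psi(\beta).$$

Put $\eta=R^{-1/2}$. By Lemma 3, there is $H_1\le H$ of codimension at most $s/\eta$ such that $\operatorname{row}(X_1|_{H_1})$ is $\eta$-spread. The subspace
$$N=\{y\in H_1:X_1y\in\operatorname{col}\Sigma\}$$
contains the kernels of both $X_1|_{H_1}$ and $X_2|_{H_1}$. Therefore $\mathbb E\dim(H_1/N)\le\eta s$.

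Choose $y$ uniformly from $N$, and put $\mathcal L_0=\{e\in\mathcal L:ey\in\operatorname{col}\Sigma\}$. This subspace is determined by $(\Sigma,y)$ and contains $X_1$. Since $\mathbf I(X_1;y\mid\Sigma)\le\eta s$,
$$\mathbb E\dim\mathcal L_0\ge\mathbf H(X_1\mid\Sigma,y)\ge\Psi(\beta)-\eta s.$$

Let $t=\dim(H/N)+\operatorname{rk}\Sigma$. Given $X_1$ and $X_2$, a fixed $e$ lies in $\mathcal L_0$ with probability at most $p^{t-\operatorname{rk}e}$. So the largest rank $q$ in $\mathcal L_0$ satisfies $\mathbb E_yp^{q/2}\le p^{t+\Psi(1/2)}$. Stability and Jensen's inequality give
$$R(\Psi(\beta)-\eta s)\le\mathbb Eq\le2\big(\Psi(\beta)+s/\eta+\eta s+2s\big).$$
For $R\ge36$, this implies $-\Psi'(\beta)=s\ge\sqrt R\,\Psi(\beta)/5$. Integrate from $\Psi(0)=\dim\mathcal L$. ∎

For $k,d\ge1$, put $R(k,d)=(12k\ln(2pkd))^2$.

**Corollary 8.** *Let $\mathcal L$ be $R(k,d)$-stable, with $\dim\mathcal L\le d$. For independent uniform $y_1,\dots,y_k\in H$, the evaluation map*
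$$\operatorname{ev}:\mathcal L^k\to F,\qquad(e_i)_i\mapsto\sum_ie_i(y_i),$$
*satisfies $\mathbb E|\ker\operatorname{ev}|^2\le2$. In particular, $\mathbb E\dim\ker\operatorname{ev}\le1$. Also, $\sum_{e\ne0}p^{-\operatorname{rk}e}\le2^{-17}$.*

*Proof.* Lemma 7 gives $2k\Psi(1/(2k))\le1/p\le\log2$. Two given elements of $\mathcal L^k$ both lie in the kernel with probability at most $p^{-q}$, where $q$ is the largest of their $2k$ ranks. Bounding $q$ below by the average rank gives
$$\mathbb E|\ker\operatorname{ev}|^2\le p^{2k\Psi(1/(2k))}\le2.$$
The last assertion holds because $p^{\Psi(1/2)}\le2$ and every nonzero $e$ has rank at least $36$. ∎

## 6. Approximating rows by bilinear conditions

As in [BL] and [HL], we describe rows through their annihilators. A *frame* in $Q\subset G\times H$ consists of:

- a subspace $G'\le G$, with dual $F=(G')^*$, and an affine subspace $H'\subset H$;
- a linear space $\mathcal L$ of affine maps $H'\to F$;
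- subspaces $U_y\le F$ for $y\in H'$.

Writing $\mathcal L(y)=\{e(y):e\in\mathcal L\}$, we require that $(x,y)\in Q$ whenever $y\in H'$ and $x\in G'$ annihilates $\mathcal L(y)+U_y$.

The frame has *cost* $\operatorname{codim}G'+\operatorname{codim}H'$, *dimension* $\dim\mathcal L$ and *error* $\mathbb E_y\dim U_y$. Replacing $F$ by $F/Z$ means replacing $G'$ by $Z^\perp$, and adds $\dim Z$ to the cost.

**Lemma 9.** *For $R\ge1$, one can make $\mathcal L$ $R$-stable at extra cost at most $37R\dim\mathcal L$, without increasing the dimension or the error.*

*Proof.* Suppose $\mathcal L_0\ne0$ violates stability. Apply Lemma 4 to the linear parts of three independent uniform elements of $\mathcal L_0$. Their sum has the same distribution as each of them. So a compression of cost at most $36R\dim\mathcal L_0$ kills all these linear parts.

This compression restricts the direction of $H'$ to a subspace. Pass to a coset of that subspace on which the error does not increase. The maps in $\mathcal L_0$ are now constant, and we quotient out their values. This lowers $\dim\mathcal L$ by at least $\dim\mathcal L_0$. Repeat until $\mathcal L$ is stable. ∎

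The next proof transports vectors between subspaces using nearly unique decompositions. Milićević [M] used exactly unique decompositions in this way for transverse sets.

**Proposition 10.** *Let $K\ge2$ be an integer, $d\ge2$ and $10^{-2}\le r\le d$. Suppose $Q$ has a frame of dimension at most $d$ and error at most $r$. Then $\mathsf{hv}Q$ has a frame of error $O(r/K)$. Its dimension is larger by at most $8r$, and its cost is larger by at most $K^{O(1)}d\log^2d$.*

*Proof.* By Lemma 9, assume that $\mathcal L$ is $R(K^{13},d)$-stable. Put $\ell=\dim\mathcal L$, and let $\vec{\mathcal L}$ be the space of linear parts. Choose a uniformly random origin in $H'$, and use it to identify $H'$ with its direction $\vec H$. All points sampled below are independent and uniform in $\vec H$, and expectations include all these choices.

Take random sets
$$S_0=\{0,\pm s_1,\dots,\pm s_{K^2}\},\qquad S_1=\{0,\pm s'_1,\dots,\pm s'_{K^3}\}.$$
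Put $C_0=U_0+\mathcal L(0)$, and define
$$W^0_y=U_y+U_{-y}+\vec{\mathcal L}(y)+C_0,\qquad W^{j+1}_y=\sum_{s\in S_j}W^j_{y+s}\quad(j=0,1).$$
Then $W^j_{-y}=W^j_y\subset W^{j+1}_y$. We can write
$$W^j_y=U^j_y+\vec{\mathcal L}(y)+C_j,\qquad C_{j+1}=C_j+\sum_{s\in S_j}\vec{\mathcal L}(s),$$
where $\mathbb E\dim U^j_y$ is at most $2r$, $O(K^2r)$ and $O(K^5r)$ for $j=0,1,2$ respectively.

**Step 1: existence of decompositions.** For $j=0,1$, put
$$A^j(x,y)=W^j_x\cap(W^j_y+W^j_{x-y}).$$
This space lies between $\vec{\mathcal L}(x)+C_j$ and $W^j_x$. When i.i.d. subspaces are added successively, the expected increases in dimension are non-increasing. Hence
$$\mathbb E\dim\Big(A^j(x,y)\ \Big|\ \sum_{i\le n}A^j(x,y_i)\Big)\le\frac1n\,\mathbb E\dim U^j_x.\tag{6.1}$$
For another independent point $y'$, take $y_i=y'+s_i$ if $j=0$, and $y_i=y'+s_i'$ if $j=1$. This gives
$$\mathbb E\dim\big(A^j(x,y)\mid W^{j+1}_{y'}+W^{j+1}_{x-y'}\big)=O(r/K^{2-j}).\tag{6.2}$$

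**Step 2: near uniqueness of decompositions.** Sample $z_1,z_2,\dots$, and put
$$Z_l=C_2+\sum_{i\le l}W^2_{z_i},\qquad a_l=\mathbb E\dim(W^2_y\mid Z_l).$$
The sequence $a_l$ is non-increasing, and $a_0\le\ell+O(K^5r)$.

Let $l\le K^6$. Then $Z_l$ is the sum of a space of expected dimension $O(K^{11}r)$ and the values of $\mathcal L$ at $1+K^2+K^3+l$ points. These points, which include the random origin, are independent and uniform in $H'$. Take $n=K^{12}$ further points $y_i$. There are at most $K^{13}$ points in all, so Corollary 8 gives
$$na_l\ge\mathbb E\dim\Big(\sum_{i\le n}\mathcal L(y_i)\ \Big|\ Z_l\Big)\ge n\ell-1-O(K^{11}r).$$
Thus $a_0-a_{K^6}=O(K^5r)$, and some $l\le K^6-2$ has $a_l-a_{l+2}=O(r/K)$. Put $Z=Z_l$, so that $\mathbb E\dim Z\le K^{O(1)}d$. For independent $y_1,y_2,y_3$, the images of $W^2_{y_1},W^2_{y_2},W^2_{y_3}$ in $F/Z$ have expected overlap
$$3a_l-(a_l+a_{l+1}+a_{l+2})=O(r/K).\tag{6.3}$$

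Say that a statement holds for *most* vectors of a space if it holds on a subspace of expected codimension $O(r/K)$. Suppose we have two decompositions of the same vectors along these three spaces, each depending linearly on a parameter. Their difference is a linear map into the kernel measured by (6.3). So the decompositions agree termwise modulo $Z$ for most values of the parameter.

**Step 3: an approximate homomorphism.** Sample $x,v_1,\dots,v_K$. Put $\hat E=\sum_iA^0(x,v_i)$, and let $E$ be a complement of $\vec{\mathcal L}(x)+C_0$ in $\hat E$. Then $\mathbb E\dim E\le2r$.

Let $E(y)=E\cap(W^1_y+W^1_{x-y})$. By (6.2), its expected codimension in $E$ is $O(r/K)$. For each $y$, choose a linear map $\phi(y):E\to F$ such that
$$\phi(y)u\in W^1_y,\qquad u-\phi(y)u\in W^1_{x-y}\qquad(u\in E(y)).$$
Since $u\in W^1_x$, these two vectors lie in $A^1(y,x)$ and $A^1(x-y,x)$ respectively.

Take independent $y_1,y_2$, and put $y_3=x-y_1-y_2$. Then $y_1,y_2,y_3$ are independent and uniform. By (6.2), most $u\in E$ lie in $E(y_1)\cap E(y_2)\cap E(y_1+y_2)$ and satisfy
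$$\begin{aligned}u-\phi(y_1)u&\in W^2_{y_2}+W^2_{y_3},\\u-\phi(y_2)u&\in W^2_{y_1}+W^2_{y_3},\\\phi(y_1+y_2)u&\in W^2_{y_1}+W^2_{y_2}.\end{aligned}$$
These give three decompositions of $u$ along $W^2_{y_1},W^2_{y_2},W^2_{y_3}$, which we may choose linearly in $u$. The first has first term $\phi(y_1)u$. The second has second term $\phi(y_2)u$. In the third, the first two terms sum to $\phi(y_1+y_2)u$.

By Step 2, $\phi$ has expected defect $O(r/K)$ modulo $Z$. Apply Proposition 6 for each outcome of the auxiliary choices. We obtain a linear map $\lambda:\vec H\to\operatorname{Hom}(E,F/Z)$ with
$$\mathbb E\operatorname{rk}\big((\phi(y)\bmod Z)-\lambda(y)\big)=O(r/K).\tag{6.4}$$
Let $\mathcal L'$ be spanned by $\vec{\mathcal L}\bmod Z$ and the maps $y\mapsto\lambda(y)u$ for $u\in E$.

**Step 4: $\mathcal L'(y)$ contains most of $A^0(y,x)$.** For $b\in A^0(y,x)$, choose $b'\in W^0_{x-y}$ linearly in $b$ so that $b+b'\in W^0_x$. Then $b+b'\in A^0(x,y)$. By (6.1), this vector lies in $\hat E$ for most $b$. For those $b$, write linearly
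$$b+b'=u+e(x)+c,\qquad u\in E,\quad e\in\vec{\mathcal L},\quad c\in C_0.$$
Then
$$u=(b-e(y))+(b'-e(x-y)-c)$$
is a decomposition along $W^0_y$ and $W^0_{x-y}$. In particular, $u\in E(y)$. The points $y$ and $x-y$ are independent, so Step 2 gives $b\equiv e(y)+\phi(y)u\pmod Z$ for most $b$. By (6.4),
$$\mathbb E\dim\big(A^0(y,x)\bmod Z\ \big|\ \mathcal L'(y)\big)=O(r/K).\tag{6.5}$$

**Step 5: the new frame.** Let $V_y\le G'$ be the annihilator of $\mathcal L(y)+U_y$. For $y\in\vec H$, the row of $\mathsf vQ$ at $y$ contains both $V_y\cap V_0$ and $V_x\cap V_{x-y}$. The row of $\mathsf{hv}Q$ therefore contains their sum, whose annihilator lies in $A^0(y,x)$.

Let $U'_y$ be a complement of $\mathcal L'(y)$ in $\mathcal L'(y)+(A^0(y,x)\bmod Z)$. Then $(Z^\perp,\vec H,\mathcal L',U')$ is a frame in $\mathsf{hv}Q$, and its expected error is (6.5). By Markov's inequality, we can fix the auxiliary choices so that the error, $\dim E$ and $\dim Z$ are each at most four times their bounds in expectation. ∎

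## 7. Proof of Theorem 1

We first show how to remove a small remaining error.

**Lemma 11.** *Let $K\ge2$ be an integer and $d\ge2$. Suppose $Q$ has a frame of cost $w$, dimension at most $d$ and error at most $10^{-2}$. Then $O(1+\log d/\log K)$ operations produce a set containing a bilinear variety of codimension at most $w+K^{O(1)}d\log^2d$.*

*Proof.* Put $k=4K$, use Lemma 9 to make $\mathcal L$ $R(k,d)$-stable, and let $\ell=\dim\mathcal L$. For $x\in G'$, put
$$H_x=\{y\in H':x\perp\mathcal L(y)\}.$$
This set is empty or an affine subspace of density at least $p^{-\ell}$ in $H'$.

Let $B\subset H'$ have density at most $\mu\le10^{-2}$. By Corollary 8 and Cauchy–Schwarz,
$$\mathbb E_x\big(p^\ell\,\mathbb P_y(y\in B\cap H_x)\big)^k=\mathbb E_{\mathbf y}1_{B^k}(\mathbf y)\,|\ker\operatorname{ev}|\le2\mu^{k/2}.$$
Hence the proportion of $x$ for which $H_x$ is nonempty and at least half of it lies in $B$ is at most
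$$2^{k+1}\mu^{k/2}\le\mu^K.\tag{7.1}$$

Take $B=\{y:U_y\ne0\}$. Let $\vec H$ be the direction of $H'$, and consider the bilinear variety
$$\mathcal V=\{(x,y)\in G'\times\vec H:x\perp\vec{\mathcal L}(y)\}.$$
If $H_x$ is nonempty and more than half of it lies outside $B$, then $\mathsf vQ$ contains the whole column of $\mathcal V$ at $x$. The set $H_x$ can be empty only if $x$ annihilates the image of a nonzero element of $\vec{\mathcal L}$. This has probability at most $2^{-17}$ by Corollary 8. Thus $\mathsf vQ$ contains all but a proportion $10^{-2}$ of the columns of $\mathcal V$.

We now work with $\mathcal V$, whose rows and columns are never empty. Taking linear parts and transposing both preserve stability, so (7.1) applies in either direction. Apply $\mathsf h$ and $\mathsf v$ alternately. Each operation turns a proportion $\mu$ of incomplete columns into a proportion at most $\mu^K$ of incomplete rows, or conversely.

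After $O(1+\log d/\log K)$ operations we have $\mu<p^{-d}/2$. The exceptional set then occupies less than half of every fibre, so one more operation gives all of $\mathcal V$. ∎

*Proof of Theorem 1.* First replace $P$ by $\phi_H\phi_V(P)$. This does not reduce its density. Every nonempty row and column now contains $0$. Both $\mathsf h$ and $\mathsf v$ preserve this property, and they can only enlarge a set that has it. So the result of any word of length $N$ is contained in $(\phi_H\phi_V)^N(P)$. It suffices to find a suitable word of length $O(1/\varepsilon)$.

Let $m$ be given by Theorem 2, and write $2m=2^t$. Let $Y$ be the set of $y$ whose row has density at least $\delta/2$. Then $Y$ has density at least $\delta/2$. For $y\in Y$, the row of $\mathsf h^tP$ contains a subspace of codimension $O(L^{1+\varepsilon})$. Also, $mY-mY$ contains a subspace $H'$ of codimension $O(L^{1+\varepsilon})$.

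For each $y\in H'$, the row of $\mathsf v^t\mathsf h^tP$ contains an intersection of $2m$ of these row subspaces. This gives a frame of dimension $0$ whose cost and error are at most
$$r_0=(2/\varepsilon)^{O(1)}L^{1+\varepsilon},$$
where we may assume $r_0\ge2$.

Put $d=16r_0$ and $K=\lceil C_3r_0^\varepsilon\rceil$, with $C_3$ a large constant. Each application of Proposition 10 then divides the error bound by at least $2r_0^\varepsilon$. After $O(1/\varepsilon)$ applications, the error is at most $10^{-2}$. Throughout, the dimension is at most $8r_0(1+\frac12+\frac14+\cdots)=d$.

Lemma 11 finishes with $O(1/\varepsilon)$ further operations. The total codimension is
$$O\big(\varepsilon^{-1}K^{O(1)}d\log^2d\big)\le(2/\varepsilon)^{O(1)}L^{1+O(\varepsilon)},$$
where we used $\log d=O(d^\varepsilon/\varepsilon)$. Replacing $\varepsilon$ by a small constant multiple of itself proves the theorem. ∎
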